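# Universality of the Multi-Soliton Solutions of a (2+1)-dimensional Nonlocal Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of the Gram determinant solutions of a (2+1)-dimensional nonlocal nonlinear Schrödinger equation is determined. The $N$-soliton solutions are dense in $L^r_{\rm loc}(\mathbb R^3)$ for $1\le r<\infty$. On an infinite strip and over a finite time, a function is an $L^2$ limit of them if and only if it obeys one conservation law. Up to a constant frequency shift, the local approximation is uniform, and it holds with $s$ Sobolev derivatives in $x$ exactly when $s<1/2$. All possible redistributions of mass among localized pulses in a strip are characterized, up to closure.

## 1. Introduction

Solitons of the nonlinear Schrödinger (NLS) equation
$$i\psi_t=\psi_{xx}+2|\psi|^2\psi \tag{1}$$
recover their shapes after a collision. In its vector analogue, a collision can move mass from one soliton to another within each component [1–3]. We consider the (2+1)-dimensional nonlocal NLS (2DNNLS) equation
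$$iu_t=u_{xx}+2u\int_{-\infty}^{\infty}|u|^2\,dy,\qquad u=u(x,y,t), \tag{2}$$
which goes back to Zakharov [4]. Maruno and Ohta [5] expressed its $N$-soliton solution by Gram determinants. In an example with $N=2$, they found that localized pulses change height in a collision and influence pulses far away in the $y$-direction.

The formula has since been extended to a modified NLS equation [6]. For vector solitons, the factorization of collisions [7], stability [8,9] and the use of collisions as logic gates [10] have been studied. Limits of $N$-soliton solutions as $N\to\infty$ are known for the KdV and NLS equations [11–14]. In those works the limits are again solutions.

In this Letter we determine everything that the $N$-soliton solutions of eq. (2) can do in a box or a strip over a finite time. In a box they approximate an arbitrary function. In a strip a single conservation law survives in the limit. To our knowledge, no such result was known for eq. (2) or for the vector NLS equation.

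## 2. Determinant Solutions and Their Limits

Let $^*$ denote the conjugate transpose. For rows $\Phi,\Psi$ of functions of $x$, and for $\operatorname{Re}p>0$, put
$$[\Phi,\Psi]=\int_{-\infty}^x\Phi^*\Psi\,dx',\qquad e_p=e^{px-ip^2t}.$$
Take distinct wave numbers $p_1,\dots,p_N$ with positive real parts, and a column $a(y)$ of $N$ nonzero continuous profiles in $L^2(\mathbb R)$. Set $e=(e_{p_1},\dots,e_{p_N})$, $P=\operatorname{diag}(p_j)$ and $A=[e,e]$, and define $B$ by
$$PB+BP^*=\int aa^*\,dy. \tag{3}$$
It is shown in [5] that $u=g/f$ solves eq. (2), where
$$f=\begin{vmatrix}A^T&I\\-I&B^T\end{vmatrix},\qquad g=\begin{vmatrix}A^T&I&e^T\\-I&B^T&0\\0&-a^T&0\end{vmatrix}.$$
Taking a Schur complement gives
$$u=e\,(I+BA)^{-1}a(y). \tag{4}$$
We call these functions, with $N$ arbitrary, *multi-solitons*.

The matrices $A$ and $B$ are positive definite, since distinct exponentials are linearly independent. We have $A_x=e^*e$, with $A\to0$ as $x\to-\infty$ and $A^{-1}\to0$ as $x\to+\infty$. Writing $u=e(B^{-1}+A)^{-1}B^{-1}a$, we obtain the conservation law
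$$\mathcal M_u(y,y';t):=\int_{-\infty}^\infty u(x,y,t)\,\overline{u(x,y',t)}\,dx=a(y')^*B^{-1}a(y). \tag{5}$$
By eq. (3), the total mass is $\mu(u)=\iint|u|^2dx\,dy=2\sum_j\operatorname{Re}p_j$.

Fix $R>0$ and let $\Omega=[-R,R]^3$. Let $Y\subset\mathbb R$ be an open set which is disjoint from some open interval $Y_0$, and let $\Sigma=\mathbb R_x\times Y$. Thus $\Sigma$ may be a strip, a half-plane, or the plane with an arbitrarily thin strip removed.

**Theorem 1.**

(a) *The multi-solitons are dense in $L^r(\Omega)$ for $1\le r<\infty$.*

(b) *A function $v\in L^2(\Sigma\times[-R,R])$ is a limit of multi-solitons in this space if and only if the kernel $\mathcal M_v(\cdot,\cdot\,;t)$ on $Y\times Y$ is the same for almost all $t$.*

If a constant frequency shift is allowed, the approximation is uniform in time.

**Theorem 2.**

(a) *Let $v\in C^\infty(\Omega)$ and $0<\alpha<1/2$. There are multi-solitons $u_n$ and real numbers $c_n$ such that*
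$$\sup_{|y|,|t|\le R}\|e^{ic_nt}u_n(\cdot,y,t)-v(\cdot,y,t)\|_{C^\alpha[-R,R]}\to0 .$$
*In particular, every continuous function on $\Omega$ is a uniform limit of functions $e^{ic_nt}u_n$.*

(b) *A function $v\in C([-R,R];L^2(\Sigma))$ is a limit of functions $e^{ic_nt}u_n$ in this space if and only if $\mathcal M_v$ is independent of $t$.*

Since $C^\alpha[-R,R]\subset H^s(-R,R)$ for $s<\alpha$, part (a) also holds in $H^s$ for every $s<1/2$. The next result shows that the restrictions in these statements are needed.

**Theorem 3.** *Let $v\in C^\infty(\Omega)$ have no zeros, put $W=(iv_t-v_{xx})/v$, and let $u_n$ be multi-solitons.*

(a) *If $e^{ic_nt}u_n\to v$ in $L^2_{y,t}H^{1/2}_x(\Omega)$, then $W$ is real and independent of $y$.*

(b) *If $u_n\to v$ uniformly on $\Omega$, then $W\ge0$.*

(c) *If $u_n\to v$ in $L^2(\Omega)$ and $\mu(u_n)$ is bounded, then $W\geq0$.*

Thus the exponent $1/2$ is sharp, and Theorem 1(a) fails for $r=\infty$. Theorem 1(b) fails for $Y=\mathbb R$, as $v=e^{2it}\operatorname{sech}x\operatorname{sech}y$ shows.

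To prove Theorems 1 and 2, we first ignore the constraint (3) and allow any positive semidefinite $B$ in eq. (4). Fast waves then act as switches, and we use them to prescribe the motion (Lemmas 2 and 3). We restore the constraint by adding a wide cluster of solitons whose profiles lie in $Y_0$ (Lemma 4). This causes the frequency shift, which is removed in Lemma 5.

### The dressing operator

Fix $L>0$ and $0<\alpha<1/2$. For a row $\Phi$ with entries in $H^1(-\infty,L)$, write $\|\Phi\|^2=\sum_j\|\Phi_j\|_{H^1(-\infty,L)}^2$. For a row $w(x,t)$, write
$$|w|_\alpha=\sup_{|t|\le R}\|w(\cdot,t)\|_{C^\alpha[-L,L]} .$$
This is at most a constant times $\sup_{|t|\le R}\|w(t)\|$. We use the binary Darboux transformation [15]
$$T_\Phi\psi=\psi-\Phi\,\omega^{-1}[\Phi,\psi],\qquad \omega=I+[\Phi,\Phi],$$
and call the entries of $\Phi$ *seeds*. If $B=SS^*$ with $S$ a rectangular matrix, eq. (4) reads
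$$u=T_{eS}\big(e\,a(y)\big). \tag{6}$$

**Lemma 1.**

(i) *The row $\chi=T_\Phi\Phi$ equals $\Phi\omega^{-1}$, and $[\chi,\chi]\le I$.*

(ii) *$T_{\Phi U}=T_\Phi$ if $U$ is independent of $x$ and $UU^*=I$.*

(iii) *$T_{(\Phi,\Psi)}=T_{T_\Phi\Psi}\,T_\Phi$.*

(iv) *The map $(\Phi,\psi)\mapsto T_\Phi\psi$ is Lipschitz on bounded sets for the norm $\|\cdot\|$. The constants do not depend on the number of seeds.*

*Proof.* The first claim in (i) is immediate, and $\chi^*\chi=-\partial_x(\omega^{-1})$ gives the second. Part (ii) follows from $U(I+U^*XU)^{-1}U^*=(I+X)^{-1}$.

Differentiation in $x$ verifies
$$[T_\Phi\psi,T_\Phi\tilde\psi]=[\psi,\tilde\psi]-[\psi,\Phi]\,\omega^{-1}[\Phi,\tilde\psi].$$
Now $T_{(\Phi,\Psi)}\psi$ is the Schur complement of the leading $2\times2$ block in
$$\begin{pmatrix}\omega&[\Phi,\Psi]&[\Phi,\psi]\\ [\Psi,\Phi]&I+[\Psi,\Psi]&[\Psi,\psi]\\ \Phi&\Psi&\psi\end{pmatrix}.$$
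Eliminating $\omega$ first gives (iii).

For (iv), note that
$$(T_\Phi\psi)_x=\psi_x-\Phi_x\omega^{-1}[\Phi,\psi]-\Phi\omega^{-1}\Phi^*\,T_\Phi\psi .$$
In this formula and in the definition of $T_\Phi$, use the bounds $|\Phi(x)|\le\|\Phi\|$, $|[\Phi,\psi]|\le\|\Phi\|\|\psi\|$, $|\omega^{-1}|\le1$ and $|\omega^{-1}-\tilde\omega^{-1}|\le|\omega-\tilde\omega|$. Here $|\cdot|$ is the operator norm, and no bound involves the dimension. ∎

An *exponential row* is a row whose entries are finite linear combinations of functions $e_p$ with $\operatorname{Re}p>0$ and $\operatorname{Im}p\ne0$. A *dressed row* is a row $T_{(\Phi,\Psi)}\Phi$ with $\Phi$ and $\Psi$ exponential.

### Switching seeds on and off

We show that the seeds $\Psi$ may be given any time dependence.

**Lemma 2.** *Let $\Phi$ be an exponential row. Let $\Psi(t)$, $|t|\le R$, be any continuous path of rows with entries in $H^1(-\infty,L)$. Then $T_{(\Phi,\Psi)}\Phi$ is a limit of dressed rows in the norm $|\cdot|_\alpha$.*

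*Proof.* By uniqueness of the Laplace transform, exponential rows evaluated at a fixed time are dense for the norm $\|\cdot\|$. Let $0<\epsilon<1$. By compactness, there are times $t_0<\dots<t_J$, with $t_0<-R$ and $t_J>R$, and exponential rows $\Psi_1,\dots,\Psi_J$ such that
$$\|\Psi_j(t)-\Psi(t)\|<\epsilon\quad\text{for }t\in[t_{j-1},t_j]\cap[-R,R].$$
Put
$$\theta_j(t)=\big(1+e^{\sigma(t_{j-1}-t)}+e^{\sigma(t-t_j)}\big)^{-1},\qquad\theta=\sum_j\theta_j .$$
As $\sigma\to\infty$, $\theta_j\to0$ uniformly outside any neighborhood of $[t_{j-1},t_j]$. Also $\theta\to1$ uniformly on $[-R,R]$, because $(1+e^z)^{-1}+(1+e^{-z})^{-1}=1$. We can therefore fix $\sigma$ so that the rows
$$\tilde\Psi=\big(\theta_j^{1/2}\Psi_j\big)_{j=1}^J,\qquad\hat\Psi=\big((\theta_j/\theta)^{1/2}\Psi\big)_{j=1}^J$$
satisfy $\|\tilde\Psi-\hat\Psi\|\le2\epsilon$ for $|t|\le R$. Lemma 1(ii) gives $T_{(\Phi,\hat\Psi)}=T_{(\Phi,\Psi)}$. By Lemma 1(iv),
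$$|T_{(\Phi,\tilde\Psi)}\Phi-T_{(\Phi,\Psi)}\Phi|_\alpha\le C\epsilon ,$$
with $C$ independent of $\epsilon$, $J$ and $\sigma$. It remains to approximate $T_{(\Phi,\tilde\Psi)}\Phi$.

For real $\tau$ and real $k\neq0$, define the fast wave
$$\gamma_{k,\tau}=\Big(\frac{\sigma}{2|k|}\Big)^{1/2}e_p(x,t-\tau),\qquad p=\frac{\sigma}{4|k|}+ik .$$
Since $|e_p|^2=\exp\big(2\operatorname{Re}p\,(x+2t\operatorname{Im}p)\big)$, we have
$$[\gamma_{k,\tau},\gamma_{k,\tau}]=\exp\Big(\frac{\sigma x}{2|k|}+\sigma(t-\tau)\operatorname{sgn}k\Big). \tag{7}$$
Let $Z=(\Phi,\Psi_1,\dots,\Psi_J)$. If the $\nu$-th entry of $Z$ belongs to $\Psi_j$, add $\gamma_{-\nu K,t_{j-1}}+\gamma_{\nu K,t_j}$ to it. Leave the entries of $\Phi$ unchanged, and call the resulting exponential row $Z^K$.

Let $K\to\infty$ on the rectangle $|x|\le L$, $|t|\le R$. Each fast wave is $O(K^{-1/2})$, and its $x$-derivative is $O(K^{1/2})$. Hence
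$$|Z^K-Z|_\alpha=O(K^{\alpha-1/2})\to0 .$$
Next, $[e_q,e_p]=\bar e_qe_p/(\bar q+p)$. So the bracket of a fast wave with an entry of $Z$, or with a different fast wave, tends to zero together with its $x$-derivative. With eq. (7) this gives
$$I+[Z^K,Z^K]\to\Theta^{-1}+[Z,Z],\qquad\Theta=\operatorname{diag}(I,\theta_1I,\dots,\theta_JI),$$
in $C^1[-L,L]$, uniformly in $t$. All these matrices are at least $I$, so their inverses converge in the same sense. Therefore
$$T_{Z^K}Z^K\to Z\big(\Theta^{-1}+[Z,Z]\big)^{-1}=(T_{\tilde Z}\tilde Z)\,\Theta^{1/2},\qquad\tilde Z=Z\Theta^{1/2}=(\Phi,\tilde\Psi),$$
in the norm $|\cdot|_\alpha$. The first block on the left is a dressed row. The first block on the right is $T_{(\Phi,\tilde\Psi)}\Phi$. ∎

### Prescribing the motion

**Lemma 3.** *Let $\psi(x,t)$ be a smooth row of length $m$ which vanishes for $|x|\ge L$ and satisfies $\int\psi^*\psi\,dx<I$ for $|t|\le R$. Then $\psi$ is a limit of dressed rows in the norm $|\cdot|_\alpha$.*

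*Proof.* Put $\varphi=\psi(I-[\psi,\psi])^{-1}$. The $x$-derivative of $(I-[\psi,\psi])^{-1}$ is $\varphi^*\varphi$, so this matrix equals $I+[\varphi,\varphi]$. Thus
$$\psi=\varphi\,(I+[\varphi,\varphi])^{-1}. \tag{8}$$
For $\lambda>0$, let $\ell$ be the exponential row with entries $\ell_j=(2/\lambda)^{1/2}e_{1/\lambda+ij}$, $1\le j\le m$. Set
$$Z=(\varphi,\ \ell-\varphi/\lambda),\qquad S=\begin{pmatrix}I&0\\ \lambda I&\lambda^2I\end{pmatrix},\qquad(\Phi,\Psi)=ZS=(\lambda\ell,\ \lambda^2\ell-\lambda\varphi).$$
The row $\Phi$ is exponential. By Lemma 2,
$$T_{(\Phi,\Psi)}\Phi=ZS\big(I+S^*[Z,Z]S\big)^{-1}\binom I0=Z\big((SS^*)^{-1}+[Z,Z]\big)^{-1}\binom I0 \tag{9}$$
is a limit of dressed rows. Here we used $S^*\binom I0=\binom I0$.

Let $\lambda\to\infty$. Then $(SS^*)^{-1}\to\operatorname{diag}(I,0)$. In $C^1[-L,L]$, uniformly in $t$, we have $\ell\to0$ and $[\ell,\ell]\to I$. We also have $[\varphi,\ell]\to0$, since $\varphi$ is supported in $[-L,L]$. So $Z\to(\varphi,0)$, and the last matrix inverted in eq. (9) tends to $\operatorname{diag}(I+[\varphi,\varphi],I)$. By eq. (8), the row (9) tends to $\psi$. ∎

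### Restoring the constraint

A dressed row has the form (4) with $B\ge0$. However, $PB+BP^*$ may be indefinite, and then no profiles satisfy eq. (3). We overcome this by placing the row inside a wide potential well of depth $c$. A wave number $p$ inside the well corresponds to $(p^2+c)^{1/2}$ outside it.

We use the following classical fact [16]. For each integer $n\ge1$ and each $\delta>0$, the potential
$$V(x)=n(n+1)\delta^2\operatorname{sech}^2\delta x$$
is reflectionless, and $-\partial_x^2-V$ has eigenvalues $-(l\delta)^2$, $1\le l\le n$. By the Kay–Moses formula, there are constants $\beta_l>0$ such that the seeds $\Phi_0=(\beta_le_{l\delta})_{l=1}^n$ give, for $\operatorname{Re}q>0$,
$$T_{\Phi_0}e_q=e^{-iq^2t}w_q(x),\qquad w_q''+Vw_q=q^2w_q,\qquad w_q\sim e^{qx}\ \ (x\to-\infty). \tag{10}$$

Let $\mathcal G$ be the set of multi-solitons with profiles in $C_c^\infty(\mathbb R)$.

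**Lemma 4.** *Let $\chi$ be a dressed row of length $m$, let $h$ be a column of $m$ functions in $C_c^\infty(Y)$, and let $\epsilon>0$. There are $u\in\mathcal G$, $c>0$ and a row $\tilde\chi(x,t)$ such that*
$$u=\tilde\chi\,h\ \text{ for }y\in Y,\qquad\int_{-\infty}^\infty\tilde\chi^*\tilde\chi\,dx\le I,\qquad|e^{ict}\tilde\chi-\chi|_\alpha<\epsilon .$$

*Proof.* Collect the distinct exponentials occurring in the seeds of $\chi$ into a row $e=(e_{p_1},\dots,e_{p_N})$. Then $\chi=T_{eS}(eS_1)$ with a constant matrix $S=(S_1,S_2)$. By Lemma 1(iv), we may append a small multiple of $I$ to $S$, and so assume that $B=SS^*$ is positive definite.

*Choice of $c$.* Let $q_j=(p_j^2+c)^{1/2}$ with $\operatorname{Re}q_j>0$, and let $Q=\operatorname{diag}(q_j)$. The $q_j$ are distinct and $q_j^2\notin\mathbb R$. Since $Q=\sqrt c\,I+O(c^{-1/2})$, we can fix $c$ so large that
$$G=QB+BQ^*-S_1\Big(\int hh^*dy\Big)S_1^*>0 .$$
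Choose a column $b$ with entries in $C_c^\infty(Y_0)$ such that $\int bb^*dy=G$.

*The well.* Take $\delta^2=c/(n(n+1))$. Then $0<V\le c$, and $V\to c$ locally uniformly as $n\to\infty$. The Dirichlet operator $\partial_x^2+V$ on $(-\infty,0)$ is self-adjoint, and $q_j^2$ is not real. Hence $d_j=w_{q_j}(0)\neq0$. The function $z=w_{q_j}/d_j-e^{p_jx}$ satisfies
$$z''+(V-q_j^2)z=(c-V)e^{p_jx},\qquad z(0)=0 .$$
The resolvent bound and dominated convergence give
$$\|z\|_{L^2(-\infty,0)}\le|\operatorname{Im}q_j^2|^{-1}\,\|(c-V)e^{p_jx}\|_{L^2(-\infty,0)}\to0 .$$
By the equation, $z\to0$ in $H^2(-\infty,0)$, so $z'(0)\to0$. Gronwall's inequality then gives $z\to0$ in $C^1[0,L]$. Put $D=\operatorname{diag}(d_j)$, $\tilde e=(e_{q_1},\dots,e_{q_N})D^{-1}$ and $\hat e=T_{\Phi_0}\tilde e$. By eq. (10), we have shown that
$$\sup_{|t|\le R}\|e^{ict}\hat e-e\|\to0\qquad(n\to\infty). \tag{11}$$

*The multi-soliton.* Choose orthonormal functions $o_1,\dots,o_n\in C_c^\infty(Y_0)$ which are orthogonal to the entries of $b$. Let $u$ be the $(n+N)$-soliton solution with the following data:

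- wave numbers $l\delta$ with profiles $(2l\delta)^{1/2}\beta_lo_l$, for $1\le l\le n$;
- wave numbers $q_1,\dots,q_N$ with the column of profiles $D^{-1}(S_1h+b)$.

For these data the solution of eq. (3) is $\operatorname{diag}(\beta_l^2)\oplus D^{-1}B(D^{-1})^*$. So we can use the seeds $(\Phi_0,\tilde eS)$ in eq. (6). The functions $b$ and $o_l$ vanish on $Y$. Hence $u=\tilde\chi h$ there, where by Lemma 1(iii)
$$\tilde\chi=T_{(\Phi_0,\tilde eS)}(\tilde eS_1)=T_{\hat eS}(\hat eS_1).$$
The entries of $\tilde eS_1$ are among the seeds, so Lemma 1(i) gives $\int\tilde\chi^*\tilde\chi\,dx\le I$. Finally, eq. (11) and Lemma 1(ii), (iv) give $|e^{ict}\tilde\chi-\chi|_\alpha\to0$. ∎

### Removing the frequency shift

**Lemma 5.** *Let $X$ be $L^r(\Omega)$ with $1\le r<\infty$, or $L^2(\Sigma\times[-R,R])$. The closure of $\mathcal G$ in $X$ is invariant under multiplication by $e^{ict}$ for every real $c$.*

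*Proof.* In the first case take $Y=(-R-1,R+1)$. Let $u\in\mathcal G$ be given by eq. (4), and fix $\tau\in\mathbb R$ and $0<\vartheta<\pi/2$. Add one soliton with wave number $p=Ke^{i\vartheta}$, where $K$ is large. Take its profile in $C_c^\infty(Y_0)$ and orthogonal to all the $a_j$. Choose its norm so that the new seed is $\gamma=(2\operatorname{Re}p)^{1/2}e_p(x,t-\tau)$.

By Lemma 1(iii), the new solution is given for $y\in Y$ by
$$u^K=\hat e\,(I+B[\hat e,\hat e])^{-1}a(y),\qquad\hat e_j=T_\gamma e_{p_j}=e_{p_j}\Big(1-\frac{2\operatorname{Re}p}{p_j+\bar p}\,\frac{[\gamma,\gamma]}{1+[\gamma,\gamma]}\Big).$$
The last factor in parentheses is bounded by $3$. As $K\to\infty$, it tends for every $x$ to
$$\zeta(t)=1\quad(t<\tau),\qquad\zeta(t)=-e^{2i\vartheta}\quad(t>\tau).$$
This limit has modulus one and does not depend on $j$. By dominated convergence, $[\hat e,\hat e]\to A$. Thus $u^K\to\zeta u$ pointwise for $y\in Y$ and $t\ne\tau$.

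The functions $u^K$ are uniformly bounded on $\Omega$, since $|(I+B[\hat e,\hat e])^{-1}|\le|B||B^{-1}|$. This gives convergence in $L^r(\Omega)$. By eq. (5), $u^K$ and $\zeta u$ have the same norm in $L^2(\Sigma\times[-R,R])$, so we also have convergence in that space.

Multiplication by $\zeta$ is an isometry of $X$, and it therefore preserves the closure of $\mathcal G$. The number $-e^{2i\vartheta}$ ranges over an open half-circle. Hence finite products of the functions $\zeta$ give all step functions of modulus one on $[-R,R]$. These approximate $e^{ict}$ uniformly. ∎

### Proofs of the theorems

*Proof of Theorems 2(a) and 1(a).* Take $L=R+1$ and $Y=(-L,L)$. Approximate $v$ in $C^1(\Omega)$ by a polynomial and cut it off. We may then assume that $v=\psi(x,t)h(y)$, where $\psi$ is a smooth row vanishing for $|x|\ge L$ and $h$ has entries in $C_c^\infty(Y)$. Dividing $\psi$ and multiplying $h$ by a large constant, we arrange that $\int\psi^*\psi\,dx<I$. Lemmas 3 and 4 now prove Theorem 2(a), with $u_n\in\mathcal G$.

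By Lemma 5, each $e^{ic_nt}u_n$ lies in the closure of $\mathcal G$ in $L^r(\Omega)$. This proves Theorem 1(a). ∎

*Proof of Theorems 2(b) and 1(b).* The condition is necessary by eq. (5), because $v\mapsto\mathcal M_v$ is continuous from $L^2(\Sigma)$ to $L^2(Y\times Y)$ and is unaffected by $e^{ict}$.

Conversely, let $\mathcal M_v$ be independent of $t$. It is the kernel of a positive trace class operator on $L^2(Y)$. Let $h_j$ be orthogonal eigenfunctions for its positive eigenvalues, normalized so that $\|h_j\|_2^2$ is the eigenvalue. Then
$$v=\sum_j\psi_j(x,t)\,h_j(y),$$
where the $\psi_j(\cdot,t)$ are orthonormal in $L^2(\mathbb R)$. The norms of the tails of this series do not depend on $t$. So it suffices to approximate a finite sum $\psi h$, and we may replace each $h_j$ by a nearby function in $C_c^\infty(Y)$.

Extend $\psi$ to all $t$, by its end values for Theorem 2 and by zero for Theorem 1. Mollify it in $(x,t)$, cut it off in $x$, and multiply it by a constant slightly less than one. The condition $\int\psi^*\psi\,dx\le I$ is convex, so the resulting row $\psi^\circ$ satisfies the hypotheses of Lemma 3 for some $L$. The error
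$$d(t)=\max_j\|\psi_j^\circ(t)-\psi_j(t)\|_2$$
can be made arbitrarily small, uniformly for Theorem 2 and in $L^1(-R,R)$ for Theorem 1.

Lemmas 3 and 4 give $u\in\mathcal G$ and $c$ such that $e^{ict}u=wh$ on $\Sigma$, where
$$\|w_j\|_{L^2(\mathbb R)}\le1,\qquad\|w_j-\psi^\circ_j\|_{L^2(-L,L)}\le\epsilon\qquad(|t|\le R).$$
The first bound turns the local estimate into one on the whole line:
$$\|w_j-\psi_j\|_2^2\le2-2\operatorname{Re}\langle w_j,\psi_j\rangle\le2+2d+2\epsilon-2\|\psi_j^\circ\|_2^2\le6d(t)+2\epsilon .$$
This proves Theorem 2(b). Together with Lemma 5, it proves Theorem 1(b). ∎

*Proof of Theorem 3.* Put $\rho_n=\int|u_n|^2dy\ge0$.

(a) Let a prime denote evaluation at $y'$ instead of $y$. Since $\rho_n$ is real and independent of $y$, the function $w=e^{ic_nt}u_n$ satisfies
$$i(w\overline{w'})_t=(w_x\overline{w'}-w\overline{w'_x})_x .$$
For a test function $\phi$, the form $\int\phi\,w_x\overline{w'}\,dx$ is continuous on $H^{1/2}\times H^{1/2}$. Testing the identity in $(x,t,y,y')$, we can therefore pass to the limit. For $w=v$ it reads $(W-\overline{W'})\,v\overline{v'}=0$, which is the claim.

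(b) Let $\phi\ge0$ be a test function in the interior of $\Omega$. Testing eq. (2) against $\phi/v$ gives
$$2\int\rho_n\phi\,\frac{u_n}{v}\to\int\phi W .$$
Since $u_n/v\to1$ uniformly, the left side lies in a sector which shrinks to $[0,\infty)$. Hence $W\geq0$.

(c) For a multi-soliton $u$, put $\Phi=eB^{1/2}$, so that $u=\Phi\omega^{-1}B^{-1/2}a$. By eq. (5), $\int|B^{-1/2}a|^2dy=\mu(u)$. Moreover,
$$|\Phi\omega^{-1}|^2\le\Phi[\Phi,\Phi]^{-1}\Phi^*=eA^{-1}e^*=\partial_x\log\det A=\mu(u).$$
Hence $\rho_n\le\mu(u_n)^2$. A subsequence of $\rho_n$ has a weak-$*$ limit $\rho\ge0$, and eq. (2) gives $W=2\rho$. ∎

## 3. Localized Pulses

The $(N,M)$-localized pulse solutions of [5] are the multi-solitons with profiles
$$a_i(y)=\sum_{j=1}^Mb_{ij}\operatorname{sech}(k(y+\eta_j)).$$
These special solutions already have the properties above.

**Corollary 1.** *Fix $k>0$. In Theorems 1 and 2, the approximating solutions can be taken to be $(N,M)$-localized pulse solutions.*

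*Proof.* The Fourier transform of $\operatorname{sech}ky$ has no zeros, so its translates span a dense subspace of $H^1(\mathbb R)$. Approximate the profiles of $u\in\mathcal G$ in this space, keeping the wave numbers fixed. By eqs. (3) and (4), the solutions and their $x$-derivatives converge locally uniformly. They all have total mass $\mu(u)$, and $\{u(t):|t|\le R\}$ is compact in $L^2(\mathbb R^2)$. So they also converge in $C([-R,R];L^2(\mathbb R^2))$. ∎

The intensity $|u|^2$ does not see the frequency shift. For it we obtain a complete description of the redistribution of mass observed in [5].

**Corollary 2.**

(a) *Every continuous function $\mathcal I\ge0$ on $\Omega$ is a uniform limit of intensities of localized pulse solutions.*

(b) *Let $Y$ be a bounded interval. A nonnegative $\mathcal I\in C([-R,R];L^1(\Sigma))$ is a limit of such intensities in this space if and only if $\int\mathcal I\,dx\in L^1(Y)$ is independent of $t$.*

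*Proof.* For (a), apply Theorem 2(a) and Corollary 1 to $\mathcal I^{1/2}$. Necessity in (b) follows from eq. (5) with $y=y'$.

For sufficiency, divide $Y$ into short intervals $Y_1,\dots,Y_m$ and average $\mathcal I$ in $y$ over each of them. The error is small uniformly in $t$, by compactness. So we may assume that $\mathcal I=\sum_j\mathcal I_j(x,t)1_{Y_j}(y)$, where each $\mu_j=\int\mathcal I_j\,dx$ is constant. Omit the terms with $\mu_j=0$, and put
$$\psi_j=(\mathcal I_j/\mu_j)^{1/2}e^{ijKx},\qquad h_j=\mu_j^{1/2}1_{Y_j}.$$
Then $|\psi h|^2=\mathcal I$. The Riemann–Lebesgue lemma holds uniformly on compact subsets of $L^1$, so $\Gamma(t)=\int\psi^*\psi\,dx\to I$ uniformly as $K\to\infty$. The function $v=\psi\,\Gamma^{-1/2}h$ has constant $\mathcal M_v$, and $|v|^2\to\mathcal I$. Now apply Theorem 2(b) and Corollary 1. ∎

We give three examples, with $X$, $X_1$, $X_2$ arbitrary continuous real functions.

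First, take $v=\operatorname{sech}(x-X(t))\operatorname{sech}y$. Its kernel $\mathcal M_v$ is constant, so Theorem 2(b) applies. A multi-soliton can thus look, along a whole strip, like one pulse which stops, turns back or oscillates.

Next, take two pulses,
$$v=\operatorname{sech}(x-X_1(t))\,h_1(y)+\operatorname{sech}(x-X_2(t))\,h_2(y),$$
where $h_1,h_2\in L^2(Y)$ are nonzero with disjoint supports and $Y$ is a bounded interval. The overlap integral in $x$ is $2d/\sinh d$ with $d=X_1-X_2$. So the field $v$ is a limit of multi-solitons on the strip exactly when the separation $d$ is constant. Its intensity is a limit for all $X_1$ and $X_2$.

Finally, $v=\operatorname{sech}(x-\cos t)\operatorname{sech}(y-\sin t)$ is a pulse moving on a circle. It is a limit of multi-solitons in every box. It is not a limit on any strip, since it moves mass in the $y$-direction.

## 4. Conclusion

We have determined the closure of the Gram determinant solutions of the 2DNNLS equation in boxes and in strips. Nothing constrains the limit in a box, and only eq. (5) constrains it in a strip. The Sobolev exponent $1/2$ is the exact threshold for this flexibility.

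The profiles used in Lemmas 4 and 5 span a finite-dimensional space. Expanding them in an orthonormal basis gives a statement for the vector NLS equation [2]. Any $m$ functions of $(x,t)$ in $L^r_{\rm loc}$, $r<\infty$, can be approximated by the first $m$ components of a bright multi-soliton with sufficiently many components.

Several ingredients have earlier sources. Lemma 1(i)–(iii) are standard properties of Darboux transformations [15]. The approach of solving the linear equation first and imposing self-consistency afterwards follows Dubrovin et al. [17]. Darboux transformations with time-dependent integration constants are used for equations with self-consistent sources [18]; in Lemma 2 they arise as limits of ordinary ones. Replacing a constant background by a wide multi-soliton, as in Lemma 4, was used to model breathers of eq. (1) in [14]. The contrast between Theorems 2 and 3 resembles the h-principle and the Onsager threshold in fluid dynamics [19]. Universality through additional components appears, for other equations, in work of Tao [20].

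We have not estimated the number of solitons needed for a given accuracy. It also remains open whether the condition in Theorem 3(a) is sufficient, and whether a fixed number of additional components is enough.
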